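\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\U}{\mathcal{U}}

\title{The space complexity of mirror games, without Oddtown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the mirror game, Alice and Bob alternately name elements of $\{1,\dots,N\}$, and whoever repeats a number loses. Garg and Schneider proved that for even $N$, a deterministic Alice needs $(\log 5-2)N-o(N)\approx 0.32N$ bits of memory to avoid losing. Their proof rests on the Oddtown theorem, and hence on linear algebra.

We give a shorter proof that uses only counting and inclusion--exclusion. It shows that Alice's memory, together with one well-chosen unsaid number, determines all the unsaid numbers. The resulting bound of $N/2-2\log N$ bits is optimal up to $O(\log N)$. The same proof applies to the $(1,b)$-mirror game whether or not $b+1$ is prime, which answers a question of Garg and Schneider.
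\end{abstract}

\section{Introduction}

\subsection{The mirror game}

Two players, Alice and Bob, call out numbers from $\{1,\dots,N\}$ in alternation, starting with Alice. Repeating a number loses the game, and if the numbers run out first then both players win. Suppose that $N$ is even. Bob can then pair up the numbers in advance and always answer with the partner of Alice's last number, which takes almost no memory. Can Alice get by with as little?

Garg and Schneider~\cite{GS} showed that she cannot: every deterministic winning strategy for her uses at least $(\log 5-2)N-o(N)$ bits. We give a simpler proof of their theorem, which also improves the constant from $\log 5-2=0.32\ldots$ to $1/2$.

\begin{theorem}[Restatement of Theorem~\ref{thm:main}]
For even $N$, every winning strategy for Alice uses at least $N/2-2\log N$ bits of memory.
\end{theorem}

No better constant is possible, since $N/2+O(\log N)$ bits are enough (Theorem~\ref{thm:upper}).

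\subsection{Many games at once}

Stop the game halfway, and consider the sets of unsaid numbers that are consistent with a given memory state of Alice. Garg and Schneider compare these sets two at a time and find a parity constraint on each pair. They then invoke Berlekamp's Oddtown theorem~\cite{Ber}, which is proved by linear algebra over $\mathbb{F}_2$, to conclude that there are at most $N$ such sets. A separate argument about covering collections, with an optimized parameter, shows that exponentially many sets occur in total.

Our observation is that Bob can play any number of games at once as easily as two. If we stop just after a move of Alice, then each of the sets has odd size, while \emph{every} intersection of two or more of them has even size (Lemma~\ref{lem:even}). With this much information the Oddtown theorem is not needed. By inclusion--exclusion, each set shares an even number of its elements with the others, so it has an element of its own. Covering collections are not needed either, as it is enough to count Bob's moves (Lemma~\ref{lem:count}).

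The overall plan, and the two-set case of Lemma~\ref{lem:even}, are due to Garg and Schneider. The count in Lemma~\ref{lem:count} is the one that Magen and Naor~\cite[Section 4.1]{MN} use to analyze a random Bob; they bound the resulting product by a power of its largest factor, whereas we compare it with a binomial coefficient. Their lower bound, for a randomized Alice who has no secrets, again relies on the Oddtown theorem. Set systems with prescribed parities of higher intersections have been studied for their own sake~\cite{JO,DOW}. We use none of that theory, and we claim no novelty for the inclusion--exclusion step as a fact about set systems.

\subsection{General mirror games}

In the $(1,b)$-mirror game, Bob says $b$ numbers for each one of Alice's. When $b+1$ does not divide $N$, Garg and Schneider proved that Bob needs linear space provided that $b+1$ is prime, and they asked about the composite case. Inclusion--exclusion works for every modulus, so our proof covers that case too, again with the optimal constant (Theorem~\ref{thm:general}).

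\section{Definitions and Preliminaries}\label{sec:def}

\paragraph*{Notation} We let $[N]=\{1,\dots,N\}$. Logarithms are to base $2$.

\medskip

We use the model of~\cite{GS}. A \textit{strategy with $m$ bits of memory} for Alice has $2^m$ memory states, one of which is the initial state. On each of her turns she says a number determined by her current state. After each move of Bob she passes to a new state, determined by the old state, Bob's number and the turn number. The strategy is \textit{winning} if, however Bob plays, Alice is never the first to repeat a number.

Our lower bounds allow these rules to be arbitrary functions, so they also cover what~\cite{GS} calls weakly computable strategies. We only consider plays in which Bob never repeats a number. Against a winning strategy, no number is repeated in such a play.

\section{Alice requires $N/2-2\log N$ bits}

Write $N=2n$, fix a winning strategy for Alice, and let $r=\lfloor (n-1)/2\rfloor$. We stop the game after turn $2r+1$, when Bob has moved $r$ times and is about to move again. Call $R\subseteq[N]$ a \textit{remainder} if, in some play, it is the set of numbers still unsaid at this moment. All remainders have the same odd size $N-2r-1$.

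We first check that there are many remainders.

\begin{lemma}\label{lem:count}
There are at least $2^n/N$ remainders.
\end{lemma}
\begin{proof}
The play up to the stopping point is determined by Bob's $r$ moves, and he has exactly $N-(2i-1)\ge 2(n-i)$ choices for the $i$th of them. If the play is to leave a given remainder $R$, then all moves must lie among the $2r+1$ numbers outside $R$, so he has at most $(2r+1)-(2i-1)=2(r-i+1)$ choices. The number of remainders is therefore at least
\[
\prod_{i=1}^{r}\frac{2(n-i)}{2(r-i+1)}=\binom{n-1}{r}\ge\frac{2^{n-1}}{n}=\frac{2^n}{N}.
\]
The inequality holds because $\binom{n-1}{r}$ is the largest of $n$ binomial coefficients that sum to $2^{n-1}$.
\end{proof}

\begin{theorem}\label{thm:main}
For even $N$, every winning strategy for Alice uses at least $N/2-2\log N$ bits of memory.
\end{theorem}
\begin{proof}
Suppose the strategy uses $m$ bits. For a memory state $x$, let $\U_x$ be the collection of remainders left by plays in which Alice is in state $x$ at the stopping point.

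\begin{lemma}\label{lem:even}
The intersection $I$ of any two or more distinct members of $\U_x$ has even size.
\end{lemma}
\begin{proof}
For each of these members, take a play that leaves it with Alice in state $x$. Continue all the plays side by side: as long as $I$ has an unsaid element, Bob says one, the same in every play. Alice cannot tell the plays apart, so she behaves identically in all of them.

The members are distinct and of equal size, so $I$ is a proper subset of each. Hence a move inside $I$ never ends a game, and Alice must answer each of Bob's moves. Her answer is legal in every play, so it is another unsaid element of $I$. Thus $I$ is used up two elements at a time.
\end{proof}

\begin{claim}\label{claim:own}
Every $R\in\U_x$ has an element that lies in no other member of $\U_x$.
\end{claim}
\begin{proof}
Let $R_1,\dots,R_t$ be the other members. By inclusion--exclusion,
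\[
\bigl|R\cap(R_1\cup\dots\cup R_t)\bigr|=\sum_{\emptyset\ne J\subseteq[t]}(-1)^{|J|+1}\,\Bigl|R\cap\bigcap_{j\in J}R_j\Bigr|.
\]
Every term is even by Lemma~\ref{lem:even}. Since $|R|$ is odd, $R$ is not contained in $R_1\cup\dots\cup R_t$.
\end{proof}

By Claim~\ref{claim:own}, each remainder can be specified by a memory state and one element of $[N]$. So there are at most $2^mN$ remainders, and Lemma~\ref{lem:count} gives $2^m\ge 2^{N/2}/N^2$.
\end{proof}

\section{A matching strategy for Alice}

To see that the constant $1/2$ is right, we let Alice mirror Bob whenever she can and open a new pair when she cannot. This is the idea behind the randomized strategies of~\cite{GS} and of Feige~\cite{Fei}. Here the pairing is fixed, and she keeps a table of the pairs already used.

\begin{theorem}\label{thm:upper}
For even $N$, Alice has a winning strategy that uses $N/2+O(\log N)$ bits of memory.
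\end{theorem}
\begin{proof}
Alice keeps one bit for each pair $\{2j-1,2j\}$, and marks the pair when one of its numbers is first said. She begins by saying $1$. If Bob's number comes from a previously unmarked pair, she says its partner. Otherwise she says the smaller number of the first unmarked pair.

By induction, whenever Bob is to move, the marked pairs contain exactly one unsaid number. In the second case Bob has just said that number, so either the game is over or an unmarked pair exists. Alice's move is therefore always legal. Apart from the $N/2$ marks, she needs only $O(\log N)$ bits.
\end{proof}

\section{The $(1,b)$-mirror game}

Now let each round consist of one number from Alice followed by $b$ numbers from Bob, and put $k=b+1$. The game ends as soon as all numbers have been said, even in the middle of a turn. Strategies for Bob are defined as in Section~\ref{sec:def}, with his state determining his $b$ numbers. If $k$ divides $N$, he wins with $O(\log N)$ bits by splitting $[N]$ into blocks of size $k$ and completing each block that Alice enters~\cite{GS}. In all other cases he needs one bit per block.

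\begin{theorem}\label{thm:general}
Fix $k\ge2$, and suppose that $k$ does not divide $N$. In the $(1,k-1)$-mirror game, every winning strategy for Bob uses at least $\lfloor N/k\rfloor-2\log N$ bits, and some winning strategy uses $N/k+O(\log N)$ bits.
\end{theorem}
\begin{proof}
The argument is given in Appendix~\ref{sec:app}.
\end{proof}

Garg and Schneider showed that an $o(N)$-space strategy for composite $k$ would yield matching vector families of exponential size. By Theorem~\ref{thm:general}, no such strategy exists. In hindsight, an $\Omega(N)$ bound also follows from their two-set argument and the Oddtown theorem modulo a prime power (see the introduction of~\cite{DOW}), applied to the unsaid sets with a prime power that divides $k$ but not $N$. Our proof needs no information about the factors of $k$.

\section{Open Problems}

We end with two questions that this argument does not settle.

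\begin{enumerate}
\item \textbf{The second-order term.} Alice's optimal memory is $N/2\pm O(\log N)$. Is it $N/2+(c+o(1))\log N$ for some constant $c$, and if so, what is $c$?

\item \textbf{Several numbers per turn.} If Alice says $a>1$ numbers per turn and Bob says $b$, playing many games at once only confines the intersection sizes to the residues $0,\dots,a-1$ modulo $a+b$. Signed sums do not preserve this condition. Is there an equally simple argument for these games, for instance for the $(2,2)$ game raised in~\cite{GS}?
\end{enumerate}

\begin{thebibliography}{DOW26}

\bibitem[Ber69]{Ber}
E.~R. Berlekamp.
\newblock On subsets with intersections of even cardinality.
\newblock {\em Canadian Mathematical Bulletin}, 12:471--474, 1969.

\bibitem[DOW26]{DOW}
Z.~Dong, M.~Ouyang, and L.~Wei.
\newblock Sharp bounds on $k$-wise generalizations of oddtowns and eventowns.
\newblock arXiv:2606.11139, 2026.

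\bibitem[Fei19]{Fei}
U.~Feige.
\newblock A randomized strategy in the mirror game.
\newblock arXiv:1901.07809, 2019.

\bibitem[GS17]{GS}
S.~Garg and J.~Schneider.
\newblock The space complexity of mirror games.
\newblock arXiv:1710.02898, 2017. Conference version in {\em ITCS 2019}, article 36.

\bibitem[JO23]{JO}
G.~Johnston and J.~O'Neill.
\newblock A few new oddtown and eventown problems.
\newblock arXiv:2312.13588, 2023.

\bibitem[MN22]{MN}
R.~Magen and M.~Naor.
\newblock Mirror games against an open book player.
\newblock arXiv:2204.12129, 2022. Conference version in {\em FUN 2022}, LIPIcs 226, 20:1--20:12.

\end{thebibliography}

\appendix
\section{Deferred proof}\label{sec:app}

\subsection*{Proof of Theorem~\ref{thm:general}}

\begin{proof}
Write $N=kn+\ell$ with $0<\ell<k$.

For the lower bound, fix a winning strategy for Bob with $m$ bits, and consider plays in which Alice never repeats a number. Stop after $r=\lfloor n/2\rfloor$ rounds. Define remainders as before, and define the collections $\U_x$ using Bob's state. Every remainder has size $N-kr$, which is not divisible by $k$.

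After $i<r$ rounds, Alice has $N-ki\ge k(n-i)$ choices, and at most $k(r-i)$ choices if the play is to leave a given remainder. So the number of remainders is at least
\[
\prod_{i=0}^{r-1}\frac{k(n-i)}{k(r-i)}=\binom{n}{r}\ge\frac{2^n}{n+1}\ge\frac{2^n}{N}.
\]

Let $I$ be the intersection of two or more distinct members of $\U_x$. Continue the corresponding plays side by side, with Alice saying a common unsaid element of $I$ as long as there is one. As in Lemma~\ref{lem:even}, Bob behaves identically in all the plays, and no game ends while the moves stay inside $I$. Each of his $k-1$ numbers in a round must therefore be said and must be legal in every play, so it is an unsaid element of $I$. Thus $I$ is used up $k$ elements at a time, and $k$ divides $|I|$.

In the identity of Claim~\ref{claim:own}, every term is now divisible by $k$, while $|R|$ is not. Hence each $R\in\U_x$ has an element in no other member of $\U_x$. It follows that $2^mN\ge 2^n/N$, that is, $m\ge n-2\log N$.

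For the upper bound, split $[N]$ into $n$ blocks of size $k$ and a set $L$ of size $\ell$. Bob stores $L$ and one mark per block, with all blocks initially unmarked. He ensures that at the start of each round, the unsaid numbers are exactly those in $L$ and in the unmarked blocks.
\begin{itemize}
\item If Alice picks from an unmarked block, he says the rest of that block and marks it.
\item If she picks from $L$, he says the other $\ell-1$ numbers of $L$. Unless this ends the game, an unmarked block remains. He marks it, says $k-\ell$ of its numbers, and stores the other $\ell$ as the new $L$.
\end{itemize}
All his moves are legal, and he uses $n+O(\log N)$ bits since $k$ is fixed.
\end{proof}

\end{document}
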